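# Brock's inequality with sharp stability on rank one symmetric and Damek–Ricci spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $0=\sigma_0<\sigma_1(\Omega)\le\sigma_2(\Omega)\le\cdots$ be the Steklov eigenvalues of a bounded connected Lipschitz domain $\Omega$ in an $m$-dimensional manifold $M$. Its Fraenkel asymmetry is
$$\mathcal A(\Omega)=\inf\{|\Omega\triangle B|/|\Omega| : B\text{ a geodesic ball},\ |B|=|\Omega|\}.$$

**Known results.** In $\mathbb R^m$, Brock [Br] proved that balls minimize $\sum_{i=1}^m1/\sigma_i$ at fixed volume. Brasco, De Philippis and Ruffini [BDR] proved sharp stability. In a noncompact rank one symmetric space (ROSS) over $\mathbb K$, the following is known.

- Balls maximize $\sigma_1$ (Binoy and Santhanam [BS]).
- $\sigma_1(\Omega)(1+C|\Omega\setminus B|^2)\le\sigma_1(B)$, with $C$ depending on the volume (Castillon and Ruffini [CR]). They remark that their method does not give Brock's sum.
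- Balls minimize the sum of the first $m-1$ reciprocals in $\mathbb RH^m$ (Verma [V]). In any noncompact ROSS, they minimize the sum of the first $m-\dim_{\mathbb R}\mathbb K$ reciprocals among convex domains (Shah and Verma [SV]).

Shah and Verma ask what happens on harmonic manifolds. By Heber [He], the nonflat, noncompact, simply connected homogeneous harmonic manifolds are the noncompact ROSS and the nonsymmetric Damek–Ricci spaces. No nonhomogeneous simply connected example is known. To my knowledge, even the inequality for $\sigma_1$ was open on nonsymmetric Damek–Ricci spaces.

**Theorem.** *Let $M^m$ be a noncompact ROSS or any Damek–Ricci space. For every bounded connected Lipschitz domain $\Omega\subset M$ and geodesic ball $B$ with $|B|=|\Omega|$,*
$$\sum_{i=1}^m\frac1{\sigma_i(\Omega)}\ \ge\ \frac m{\sigma_1(B)}\bigl(1+C\,\mathcal A(\Omega)^2\bigr).\tag{1}$$
*If $m\ge4$, the constant $C>0$ depends only on $M$. In $\mathbb RH^2$ and $\mathbb RH^3$ it depends only on an upper bound for $|\Omega|$. Moreover $\sigma_1(B)=\dots=\sigma_m(B)<\sigma_{m+1}(B)$. The exponent $2$ is optimal, even in the weaker inequality $\sigma_1(\Omega)(1+C\mathcal A(\Omega)^2)\le\sigma_1(B)$.*

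This improves the main theorem of [CR] in three ways. It gives all $m$ terms of Brock's sum, it covers the nonsymmetric spaces, and for $m\ge4$ its constant is independent of the volume.

**Methods and credit.** The trial functions and the calibration are those of [BS, BDR, CR]. Sections 4 and 5 adapt the matrix method of He, Li and Tang [HLT] for Neumann eigenvalues. That method was extended to space forms by You and Zhang [YZ] and to ROSS by Meng [Me].

The nonsymmetric spaces need two further arguments. First, separation of variables is unavailable, so we identify $\sigma_1(B)$ by proving that balls are isoperimetric (Section 3). This uses the idea of volume-preserving radial deformations from Kalaj's work on ROSS [Ka]. Second, the sign property behind the matrix method is unavailable. We replace it by a determinant inequality and a gradient bound for the Cayley transform (Section 6).

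## 2. Preliminaries

We use standard facts from [BTV, CDKR, DR]. After scaling, $M$ is a Hadamard manifold with sectional curvature in $[-4,0]$. In polar coordinates $(r,w)$ about any point $o$, its volume density is
$$\theta=\sinh^{n}r\,\cosh^qr,\qquad n=m-1=p+q.$$
Here $w$ lies in the unit sphere $\mathbb S\subset T_oM\cong\mathbb R^m$, whose uniform probability measure is denoted $dw$. Put $Q=p+2q$.

For a ROSS, $q+1=\dim_{\mathbb R}\mathbb K\le p$. For a nonsymmetric space, $q\ge2$, and the classification of Clifford modules gives
$$(p,q)=(4,2),\quad\text{or}\quad p=8,\ q\le6,\quad\text{or}\quad p\ge12,\ q\le p/2.$$
In that case, therefore,
$$Q\ge8,\qquad 4m\ge3Q,\qquad q\le\tfrac34p,\qquad \tfrac{2m}p\le\tfrac72\ \text{ unless }(p,q)=(8,6).\tag{2}$$

Write $\rho=\tanh r$, $\varepsilon=1-\rho^2$, $v(r)=|B_r|$, and
$$h=\frac{\theta'}\theta=\frac n\rho+q\rho,\quad \lambda=-h'=\frac{\varepsilon(p+q\varepsilon)}{\rho^2},\quad a=\frac v{v'},\quad\gamma=a'=1-ha.$$
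A dot denotes $a\,\frac d{dr}=v\,\frac d{dv}$. Set $\delta=-\dot\gamma/\gamma$ and $\Lambda=\gamma+\delta$. From $a''+ha'=\lambda a$ we get
$$\lambda a^2=\gamma(1-\Lambda).\tag{3}$$
We also use
$$e=\frac{a^2}{\sinh^2r},\qquad G=\frac{d(va)}{dv}=a(1+\gamma),$$
$$H=\frac{d(v\gamma)}{dv}=\gamma(1-\delta)=\gamma^2+\lambda a^2=\gamma^2+(p+q\varepsilon)e.$$

**Lemma 1.** *We have $\gamma,\delta>0$, $\Lambda<1$ and $\gamma/a\le1/\sinh r$. If $q\ge1$, then $\gamma/a\le\varepsilon/\rho$ and $\rho/Q\le a\le\rho/m$. The function $G$ increases, while $e$ and $H$ decrease. If $m\ge4$, then $e/\gamma$ and $-\dot e/e$ have positive limits at infinity.*

*Proof.* Since $(\theta\gamma)'=\lambda a\theta$, we have $\gamma>0$. Then (3) gives $\Lambda<1$.

Apply the identity
$$\bigl(\theta(\phi'a-\phi a')\bigr)'=\theta a\,(\phi'+h\phi)'$$
to $\phi=\tanh(r/2)$ and, if $q\ge1$, to $\phi=\rho$. The function $\phi'+h\phi$ equals, respectively,
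$$\frac{1+n\cosh r}{1+\cosh r}+q\rho\tanh\frac r2,\qquad m+(q-1)\rho^2.$$
Both are nondecreasing, so $\gamma/a\le\phi'/\phi$. The second lies in $[m,Q]$. Integrating $m\theta\le(\theta\rho)'\le Q\theta$ gives the bounds on $a$.

Next,
$$-\frac{\lambda'}{2\lambda}=\frac{n-q\rho^4}{\rho(n-q\rho^2)}\ge\frac1\rho>\frac\gamma a.$$
Hence $(\theta a'')'=\theta(\lambda'a+2\lambda\gamma)<0$, so $\delta>0$. The monotonicity statements follow from
$$\dot G=a\gamma(1+\gamma-\delta)\ge2a\gamma^2,\qquad -\dot e/e=2(a/\rho-\gamma)>0.$$
Finally $a\to1/Q$ at infinity. If $m\ge4$, then $Q>2$, and $\theta\gamma=\int_0^r\lambda a\theta$ gives $\gamma\sinh^2r\to p/(Q(Q-2))$. ∎

Differentiating $\Delta r=h(r)$ with respect to the base point gives $\Delta w=-\lambda w$. Thus $F=a(r)w$ is a smooth harmonic map to $\mathbb R^m$, and the matrix $T=(\langle\nabla w_i,\nabla w_j\rangle)$ has trace $\lambda$. Put
$$E=(\langle\nabla F_i,\nabla F_j\rangle)=\gamma^2ww^{\mathsf T}+a^2T,\qquad \operatorname{tr}E=H.$$
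Matrix inequalities are meant in the sense of quadratic forms. By nonpositive curvature, $r^2T$ is nonincreasing along rays. Since $a$ is concave, $E$ is nonincreasing along rays too.

## 3. The spectrum of a ball

**Proposition 2.** *In a nonsymmetric Damek–Ricci space, geodesic balls minimize perimeter at fixed volume.*

*Proof.* In a homogeneous manifold, each volume admits a bounded perimeter minimizer $D$ [Ri, Ch. 4]. Choose $o$ minimizing $\int_Dd(o,\cdot)$, so that $\int_Dw=0$.

For $1\le i\le m$ and small $t$, move points along rays so that $v(r)$ is multiplied by $1+tw_i$. The Jacobian is $1+tw_i$, so the volume of $D$ is exactly preserved. In the smooth chart $x=v(r)^{1/m}w$, this map is $x\mapsto(1+tx_i/|x|)^{1/m}x$. It is therefore locally bi-Lipschitz, and we may differentiate the perimeter twice under the integral sign.

Write the unit normal of the reduced boundary as $c\,\partial_r+\eta$ with $\eta\perp\partial_r$. Let $\xi$ be the covector on $\mathbb S$ dual to $\eta$. With $u=\log v(r)$, the map is $(u,w)\mapsto(u+\phi,w)$, where $\phi=\log(1+tw_i)$. It multiplies the area element by
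$$J(\phi,d\phi)=e^\phi\Bigl(c^2\frac{a_u^2}{a_{u+\phi}^2}+|\xi-c\,a_u\,d\phi|_{u+\phi}^2\Bigr)^{1/2}.$$
The subscripts indicate the sphere on which $a$ and the norm are evaluated.

Let $\mathcal Q(\phi)$ be the expression in parentheses with $d\phi=0$. Since $\sum w_i^2=1$, $\sum w_i\,dw_i=0$ and $\sum|dw_i|^2=\lambda$,
$$\sum_i\partial_t^2J\big|_{t=0}\le J_{\phi\phi}-J_\phi+c^2\lambda a^2=\tfrac12(\ddot{\mathcal Q}+\dot{\mathcal Q})-\tfrac14\dot{\mathcal Q}^2+c^2\lambda a^2.$$

Let $S$ be the shape operator of the geodesic sphere and put $k=a\langle S\eta,\eta\rangle$. We have $\partial_r|\xi|^2=-2\langle S\eta,\eta\rangle$. The Riccati equation and nonpositive curvature give $\partial_r^2|\xi|^2\le6|S\eta|^2$. Consequently
$$\dot{\mathcal Q}=-2(c^2\gamma+k),\qquad \ddot{\mathcal Q}\le c^2(4\gamma^2-2\dot\gamma)-2\gamma k+6a^2|S\eta|^2.$$
Using (3), we obtain
$$\sum_i\partial_t^2J\big|_{t=0}\le c^2\gamma^2-(c^2\gamma+k)^2-(1+\gamma)k+3a^2|S\eta|^2.$$

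Hessian comparison gives $1/r\le S\le2\coth2r$. Also $a/r\ge\gamma$ and $1/a>h\ge Q\coth2r$. Hence $\gamma\le aS\le2/Q\le1/4$. It follows that $c^2\gamma+k\ge\gamma$ and $3a^2|S\eta|^2\le\frac34k$. The sum above is therefore at most $-k/4\le-\gamma|\eta|^2/4$.

Minimality forces $\eta=0$ almost everywhere, so $1_D$ is radial. The ball bounded by the outermost boundary sphere of $D$ contains $D$ and has no larger perimeter. Since $\theta$ is strictly increasing, minimality forces $D$ to be this ball. ∎

**Corollary 3.** *In every space of the Theorem, $\sigma_1(B_R)=\dots=\sigma_m(B_R)=\gamma(R)/a(R)<\sigma_{m+1}(B_R)$.*

*Proof.* Every mean-zero function $f$ on $\partial B_r$ satisfies $\int|\nabla f|^2\ge\lambda(r)\int f^2$. For a ROSS this is known [CR, §3.3]. Otherwise it is the stability inequality supplied by Proposition 2, since $|S|^2+\operatorname{Ric}(\partial_r,\partial_r)=-h'=\lambda$.

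Let $u$ be a nonconstant Steklov eigenfunction. By the mean value property, it vanishes at $o$ and has mean zero on each $\partial B_r$. Therefore
$$\int_{B_R}|\nabla u|^2\ge\int_{B_R}(u_r^2+\lambda u^2)=\frac{\gamma(R)}{a(R)}\int_{\partial B_R}u^2+\int_{B_R}a^2\bigl((u/a)_r\bigr)^2.$$
So its eigenvalue is at least $\gamma(R)/a(R)$. Equality forces $u=a(r)f(w)$, and differentiability at $o$ makes $f$ linear. Conversely, the $F_i$ have this eigenvalue. ∎

## 4. Reduction to matrices, and small volumes

Choose $o$ minimizing $\int_{\partial\Omega}\int_0^{d(o,x)}a(t)\,dt\,dx$. Then $\int_{\partial\Omega}F=0$. Let $B=B_R(o)$ have the volume of $\Omega$, and put
$$\alpha=|\Omega\triangle B|/|B|\in[\mathcal A(\Omega),2].$$
A subscript $0$ denotes the value at $R$. Define the positive definite matrices
$$K=\frac m{\gamma_0|B|}\int_\Omega E,\qquad N=\frac m{a_0|B|}\int_\Omega G\,ww^{\mathsf T}.$$
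Both equal $I$ when $\Omega=B$. For $K$ this follows from Green's formula.

Since $\operatorname{div}(\langle\xi,F\rangle^2\partial_r)=G\langle\xi,w\rangle^2$, we have $\int_{\partial\Omega}FF^{\mathsf T}\ge\int_\Omega Gww^{\mathsf T}$. The min–max principle on the span of the $F_i$, together with Corollary 3, gives
$$\frac{\sigma_1(B)}m\sum_{i=1}^m\frac1{\sigma_i(\Omega)}\ge\mathcal T:=\frac1m\operatorname{tr}(K^{-1}N).$$
It suffices to prove $\mathcal T-1\gtrsim\alpha^2$.

For a monotone radial function $f$, set
$$\mathcal D(f)=\frac1{|B|}\int_{\Omega\triangle B}|f-f_0|=\frac1{|B|}\Bigl|\int_\Omega f-\int_Bf\Bigr|.$$
Suppose $|df/dv|\ge c/|B|$ for $|B|\le v\le2|B|$. Comparing $\Omega\setminus B$ with the annulus of equal volume adjacent to $B$ gives $\mathcal D(f)\ge c\alpha^2/8$. On this range $\gamma\ge\gamma_0/2$, because $v\gamma$ increases. So for any fixed $R_0,R_1>0$, Lemma 1 gives
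$$\mathcal D(G)/a_0\gtrsim\alpha^2\qquad(R\le R_1),\tag{4}$$
$$\mathcal D(H)/\gamma_0\ge\mathcal D(e)/\gamma_0\gtrsim\alpha^2\qquad(R\ge R_0,\ m\ge4).\tag{5}$$
The constants depend only on $M$ and on $R_1$ or $R_0$.

Define the mass along each ray by
$$\mu(w)=\int_0^\infty1_\Omega(r,w)\,\theta\,dr\Big/\int_0^R\theta\,dr.$$
Then $\int\mu\,dw=1$ and $\int|\mu-1|\,dw\le\alpha$. Write $N=I+X+N_1$ and $K=I+Y-K_1$, where
$$X=m(1+\gamma_0)\int(\mu-1)ww^{\mathsf T}dw,\qquad Y=\frac m{\gamma_0}\int(\mu-1)E(R,w)\,dw,$$
$$N_1=\frac m{a_0|B|}\int_{\Omega\triangle B}|G-G_0|ww^{\mathsf T},\qquad K_1=\frac m{\gamma_0|B|}\int_M(1_\Omega-1_B)\bigl(E(R,w)-E(r,w)\bigr).$$
The matrices $X,Y$ are trace-free, and $N_1,K_1\ge0$. From $K^{-1}\ge2I-K$ we obtain
$$m(\mathcal T-1)\ge-\operatorname{tr}(XY)+\operatorname{tr}((I-Y)N_1)+\operatorname{tr}(K_1N).\tag{6}$$

As $R\to0$, we have $E(R,w)\to I/m^2$ uniformly. Thus $\|Y\|\le o(1)\alpha$, while $\|X\|\le2m\alpha$. By (6),
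$$\mathcal T-1\ge(1-o(1))\,\mathcal D(G)/a_0-o(1)\alpha^2.$$
With (4), this proves (1) with a uniform constant for $R\le R_0$, for some $R_0=R_0(M)>0$. In Sections 5 and 6 we treat domains with $R\ge R_0$.

## 5. Symmetric spaces

Let $P_w$ be the projection onto the $\mathbb K$-line through $w$. It has rank $d=q+1$. The Jacobi fields of a ROSS [CR, §§2.3, 4.4] give
$$E=e(I-P_w)+e_1(P_w-ww^{\mathsf T})+\gamma^2ww^{\mathsf T},$$
where $e_1=\varepsilon e$ if $q\ge1$. If $q=0$, set $e_1=\gamma^2$. By Lemma 1, $\gamma^2\le e_1\le e$.

The fibres of a Hopf fibration are parallel [GWZ], that is, $|P_ww'|$ depends only on the two $\mathbb K$-lines. Hence $|P_ww'|^2=\operatorname{tr}(P_wP_{w'})/d$. Put
$$Z=\int(\mu-1)ww^{\mathsf T}dw,\qquad W=\int(\mu-1)P_w\,dw.$$
With $|\cdot|$ the Hilbert–Schmidt norm, it follows that
$$\operatorname{tr}(ZP_w)=\operatorname{tr}(WP_w)/d\le|W|,\qquad \operatorname{tr}(ZW)=|W|^2/d.$$
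Evaluating all radial functions at $R$, we get
$$-\operatorname{tr}(XY)=\frac{m^2(1+\gamma)}\gamma\Bigl((e-e_1)\frac{|W|^2}d+(e_1-\gamma^2)|Z|^2\Bigr)\ge0.\tag{7}$$

Moreover $E\le eI$ and $\int E(R,w)\,dw=HI/m$. Since $me\le2pe\le2H$,
$$Y\le\frac{me-H}\gamma I\le\frac H\gamma I=(1-\delta)I.$$
Thus all three terms in (6) are nonnegative, and $\mathcal T-1\ge\delta_0\,\mathcal D(G)/a_0$. By (4), this proves (1) uniformly on each interval $R_0\le R\le R_1$. In particular it settles $m=2,3$.

Now let $m\ge4$ and let $R$ be large. By Lemma 1, $(e-e_1)/\gamma$ has a positive limit. If $|W|\ge1/(4m)$, then (7) gives $\mathcal T-1\gtrsim1\gtrsim\alpha^2$. Otherwise, for every $w$,
$$\operatorname{tr}((I-P_w)N)\ge p-2m|W|\ge\tfrac12.$$
Since
$$K_1\ge\frac m{\gamma_0|B|}\int_{\Omega\triangle B}|e-e_0|(I-P_w),$$
we get $\operatorname{tr}(K_1N)\ge m\mathcal D(e)/(2\gamma_0)$. Estimate (5) finishes the proof of (1) for ROSS.

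## 6. Nonsymmetric Damek–Ricci spaces

Define the radial functions $z=m\gamma\in(0,\varepsilon]$ and $b=(3-z)/4$. Then $\dot b=z\delta/4$. Put
$$A=\frac{\operatorname{tr}N}m=1+\frac{\mathcal D(G)}{a_0},\qquad \Gamma=(\det N)^{1/m}\le A,\qquad \bar k=\frac{\operatorname{tr}K}m=1-\frac{\mathcal D(H)}{\gamma_0}.$$
We will bound the anisotropy $A-\Gamma$ of $N$ by the gain $A-\bar k$ in the traces. We then bound the largest eigenvalue of $K$ and combine the two estimates.

### 6.1. A determinant inequality

**Lemma 4.** *Let*
$$\Pi=\Lambda(1-\delta)+\dot\Lambda,\qquad U_1=\tfrac2m\bigl(b(1-\delta)+\dot b\bigr),\qquad U_2=b\Lambda-\dot b.$$
*Then $\min(\Lambda,\Pi)\ge\max(U_1,U_2)$ for all $r>0$.*

*Proof.* Put
$$\kappa=-\frac{\lambda'}{\lambda h}=\frac{2(n-q\rho^4)}{n^2-q^2\rho^4},\qquad \Sigma=\kappa(1-\gamma)-\gamma.$$
Differentiating (3) gives
$$\dot\Lambda=(1-\Lambda)(\Sigma-\Lambda),\qquad \Pi=\Lambda\gamma+(1-\Lambda)\Sigma.$$

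As a function of $\rho^4\in[0,1]$, $\kappa$ is concave and decreases from $2/n$ to $2/Q\ge3/(2m)$. With $x=1-z\ge\rho^2$, this gives
$$\kappa(m-z)\ge2(1-x^2)\Bigl(1+\frac xn\Bigr)+\frac32x^2\Bigl(1-\frac zm\Bigr)\ge2-\frac{x^2}2=\frac{3+z+xz}2.\tag{8}$$
So $m\Sigma\ge(3-z+xz)/2$. Using $\delta=\Lambda-\gamma$ and $\Lambda\ge z/m$,
$$m(\Pi-U_1)\ge\frac z2\Bigl(x+\Lambda z-\frac{1+2x}m\Bigr)\ge\frac{(m-4)xz}{2m}\ge0.$$

The function $v\gamma(\Lambda-2b/m)$ vanishes at $0$ and has dot derivative $v\gamma(\Pi-U_1)$. Hence $\Lambda\ge2b/m\ge U_1$, the last step because $\dot b\le b\delta$. Clearly $\Lambda\ge U_2$.

It remains to prove $\Pi\ge U_2$. Let $L=\Lambda/(1-\Lambda)$, so that $\dot L=\Sigma(1+L)-L$. We claim that $L<\frac43\kappa$. This holds at $r=0$, where $L=1/n$. At a first point of equality we would have $\dot L\ge\frac43\dot\kappa$, that is,
$$\frac43\kappa\Bigl(\kappa-\frac14+\frac{|\dot\kappa|}\kappa\Bigr)\ge\gamma(1+\kappa)(1+L)>0.\tag{9}$$
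Since $a<1/h$,
$$\frac{|\dot\kappa|}\kappa\le\frac{4npq\,\rho^4\varepsilon}{(n-q\rho^4)(n^2-q^2\rho^4)(n+q\rho^2)}.$$

Suppose $(p,q)\ne(4,2)$, so that $n\ge10$. The denominator is at least $pn^3$ because $q\le n/2$. Also $4\rho^4\varepsilon\le1$. Thus
$$\kappa+\frac{|\dot\kappa|}\kappa\le\frac2n+\frac1{2n}\le\frac14,$$
contradicting (9).

Suppose $(p,q)=(4,2)$. Then $\kappa=(3-\rho^4)/(9-\rho^4)\le\frac13$, and both $\kappa-\frac14$ and $|\dot\kappa|/\kappa$ are at most $3\varepsilon/16$. By (3) and $a\ge\rho/8$, we have $\gamma=(1+L)\lambda a^2\ge(1+L)\varepsilon/16$. So (9) implies
$$0\ge(1+\kappa)(1+\tfrac43\kappa)^2-8\kappa=(1-\tfrac83\kappa)(1-\tfrac53\kappa)+\tfrac{16}9\kappa^3,$$
which is false. This proves the claim.

Finally,
$$(1+L)(\Pi-U_2)=\Sigma-\frac{z\gamma}4-L\Bigl(\frac34-\frac z2-\gamma+\frac{z\gamma}4\Bigr).$$
The last bracket is positive since $\gamma\le1/7$. By the claim, the right side is at least
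$$\gamma\Bigl(\frac\kappa3(2m+1-z)-1-\frac z4\Bigr).$$
This is nonnegative because $\kappa m\ge(3+z)/2$ by (8). ∎

**Proposition 5.** $b_0(A-\Gamma)\le A-\bar k$.

*Proof.* Let $\beta=m/(m+2)$. For any $r,R>0$ write
$$\mu=\frac{v(r)}{v(R)},\qquad g=\mu\frac{a(r)}{a(R)},\qquad \psi=\mu\frac{\gamma(r)}{\gamma(R)}.$$
We claim that
$$\Xi:=g-\psi-\Lambda(R)(\mu-1)-b(R)\Bigl(g-1-\frac{g^\beta-1}\beta\Bigr)\ge0.\tag{10}$$
Fix $r$ and differentiate in $R$, evaluating all radial functions at $R$. We have $\dot\mu=-\mu$, $\dot g=-(1+\gamma)g$ and $\dot\psi=-(1-\delta)\psi$. Therefore
$$\frac{(v\gamma\,\Xi)^{\textstyle\cdot}}{v\gamma}=U_2(g-g^\beta)+U_1(g^\beta-1)-\Lambda(g-\mu)-\Pi(\mu-1).$$
Both $g^\beta$ and $\mu$ lie between $1$ and $g$. By Lemma 4, the right side is nonpositive for $R<r$ and nonnegative for $R>r$. Since $\Xi=0$ at $R=r$, (10) follows. It extends to $r=0$ by continuity.

Return to $\Omega$. Define $r(w)$ by $v(r(w))=\mu(w)|B|$, and let $g(w),\psi(w)$ be the corresponding values. Since $G$ increases and $H$ decreases, moving the mass of each ray inward gives
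$$N\ge m\int g\,ww^{\mathsf T}dw,\qquad \bar k\le\int\psi\,dw.$$
In particular $\int g\,dw\le A$.

The matrix $P=\Gamma N^{-1}$ has determinant one. Computing the volume of its unit ellipsoid gives $\int(w^{\mathsf T}Pw)^{-m/2}dw=1$. Hölder's inequality then yields
$$\int g^\beta dw\le\Bigl(\int g\,w^{\mathsf T}Pw\,dw\Bigr)^\beta\le\Gamma^\beta\le1+\beta(\Gamma-1).$$
Integrating (10) over $\mathbb S$ now gives $\bar k\le(1-b_0)A+b_0\Gamma$. ∎

### 6.2. The largest eigenvalue of $K$

**Lemma 6.** *Let $s=s(r)\in(0,1]$ solve $s^2=\varepsilon(2-s)$. Then $\varepsilon^2ww^{\mathsf T}+\rho^2T\le s^2I$.*

*Proof.* The space is $\{(V,Z,t)\in\mathbb R^p\times\mathbb R^q\times(0,\infty)\}$, with orthonormal frame
$$2\sqrt t\Bigl(\partial_{V_i}+\tfrac12\sum_k(J_kV)_i\,\partial_{Z_k}\Bigr),\qquad 2t\,\partial_{Z_k},\qquad 2t\,\partial_t.$$
The $J_k$ are anticommuting orthogonal complex structures on $\mathbb R^p$. By homogeneity we may take $o=(0,0,1)$.

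Let $\mathcal P$ be the space of matrices with orthonormal basis $I,J_1,\dots,J_q$, and let a bar denote transposition. For $\zeta,\ell\in\mathcal P$ we have $|\zeta V|=|\zeta||V|$, and $\zeta\ell\zeta$ is an element of $\mathcal P$ of norm $|\zeta|^2|\ell|$. Define $V*\xi\in\mathcal P$ by $\langle V*\xi,\ell\rangle=\langle\ell V,\xi\rangle$. Then $|V*\xi|\le|V||\xi|$.

The Cayley transform is
$$(x,y)=(\zeta^{-1}V,\ I-2\zeta^{-1}),\qquad \zeta=(1+t+\tfrac14|V|^2)I+\sum_kZ_kJ_k.$$
It maps geodesics through $o$ to diameters of the unit ball, with $(x,y)=\rho w$ [CDKR, DR]. The matrix in the lemma is thus the Gram matrix of the gradients of its components. We have $\varepsilon=4t/|\zeta|^2$.

Let $f=\langle\xi,x\rangle+\langle\ell,y\rangle$. In the coordinates $(V,\zeta)$,
$$|\nabla f|^2=4t\,|f_V+\tfrac12f_\zeta V|^2+4t^2|f_\zeta|^2.$$
Since $dy=2\zeta^{-1}d\zeta\,\zeta^{-1}$ and $dx=\zeta^{-1}dV-\frac12(dy)V$,
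$$f_V=\bar\zeta^{-1}\xi,\qquad f_\zeta=2\bar\zeta^{-1}\ell'\bar\zeta^{-1},\qquad\text{where } \ell'=\ell-\tfrac12V*\xi.$$
Put $U=\bar\zeta^{-1}V$ and $\omega=1-|y|^2=\varepsilon+|x|^2$. Then $|U|=|x|$. Expanding $\omega I=I-y\bar y$ gives $U-\frac\omega2V=-\bar yx$. Completing the square,
$$\begin{aligned}\varepsilon^{-1}|\nabla f|^2&=|\xi+\ell'U|^2+\varepsilon|\ell'|^2\\&\le|\xi|^2+\omega^{-1}|\omega\ell'+U*\xi|^2\\&\le|\xi|^2+\omega^{-1}\bigl(\omega|\ell|+|x||y||\xi|\bigr)^2.\end{aligned}$$
This quadratic form in $(|\xi|,|\ell|)$ has determinant $\omega$ and trace $2+\varepsilon-\varepsilon/\omega\le2$. Its characteristic polynomial at $2-s\ge1$ equals $(\omega-s)^2/\omega\ge0$. Hence its eigenvalues are at most $2-s$, and $|\nabla f|^2\le s^2(|\xi|^2+|\ell|^2)$. ∎

**Proposition 7.** *The operator norm of $K$ satisfies*
$$\|K\|/\bar k\le\min\bigl\{2m/p,\ 4-3\sqrt{z_0\|K\|}\bigr\}.$$

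*Proof.* Let $\tau=mas/\rho\le s$. Lemmas 1 and 6 give $m^2E\le\tau^2I$, and so
$$z_0\|K\|\le\frac1{|\Omega|}\int_\Omega\tau^2\le1,\qquad z_0\bar k=\frac1{|\Omega|}\int_\Omega mH.\tag{11}$$
Put $u=mH\in(0,1]$. Since $H\le\gamma$,
$$u(m-u)\ge m^2\lambda a^2=\tau^2\Bigl(\frac p{2-s}+\frac{qs^2}{(2-s)^2}\Bigr)\ge\tau^2\Bigl(\frac p{2-\tau}+\frac{q\tau^2}{(2-\tau)^2}\Bigr).$$
In particular $u\ge p\tau^2/(2m)$. With (11), this gives the first bound.

We claim also that $u\ge\tau^2/(4-3\tau)$. As $u(m-u)$ increases on $[0,1]$, it suffices to show
$$\frac p{2-\tau}+\frac{q\tau^2}{(2-\tau)^2}+\frac{\tau^2}{(4-3\tau)^2}\ge\frac m{4-3\tau}.$$
With $\nu=1-\tau$, this reduces to
$$\bigl[2p(1+\nu)-q(1+6\nu-3\nu^2)\bigr](1+3\nu)\ge(5-\nu)(1+\nu)^2.$$

For $(p,q)=(4,2)$, the square bracket is $6-4\nu+6\nu^2>5-\nu$, and $1+3\nu\ge(1+\nu)^2$.

Otherwise $p\ge8$ and $q\le3p/4$, so the square bracket is at least $10-20\nu+18\nu^2$. The difference of the two sides is then at least $5+\nu-45\nu^2+55\nu^3$. This is positive, since $45\nu^2-55\nu^3\le540/121<5$.

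The function $t\mapsto t/(4-3\sqrt t)$ is increasing and convex on $[0,1]$. Jensen's inequality and (11) give the second bound. ∎

### 6.3. Combining the estimates

**Lemma 8.** *For each $s_1<1$ there is $\eta\in(0,\frac18)$ with the following property. Let $0\le s\le s_1$ and $c=\frac{1+s^2}4+\eta$. If $k_1,\dots,k_m>0$ have mean $1$ and are at most $\min\{2m/p,\,4-3s\}$, then $ck_i<1$ for all $i$ and*
$$\prod_i(k_i^{-1}-c)\ge(1-c)^m.$$

*Proof.* Let $\varphi(t)=t-1-\log t$. For $c<\frac12$ and $0<k<1/c$, set
$$\chi_c(k)=\log\frac{k^{-1}-c}{1-c}+\frac{k-1}{1-c}=\varphi(k)-\varphi\Bigl(1-\frac c{1-c}(k-1)\Bigr).$$
We must show $\sum\chi_c(k_i)\ge0$.

The function $\chi_c$ is nonincreasing in $c$. In $k$, it has a double zero at $1$, is convex up to $1/(2c)>1$, and is concave afterwards. Hence
$$\chi_c\ge\min\{0,\chi_c(k_*)\}\quad\text{on }(0,k_*],\qquad 1\le k_*<1/c.\tag{12}$$

For $0<s<1$ let $f(s)=\chi_{(1+s^2)/4}(4-3s)$. This is defined because $4-(1+s^2)(4-3s)=s(3-4s+3s^2)>0$. We have $f(1^-)=0$ and
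$$f'(s)=\frac{36(1-s)^3(3-11s+3s^2-3s^3)}{s(4-3s)(3-4s+3s^2)(3-s^2)^2}.$$
The last factor in the numerator is decreasing, so $f$ first increases and then decreases. Direct evaluation gives $f(2/15)=0.023\ldots$ and $f(1/12)=-0.2391\ldots$. Thus $f>0$ on $[2/15,1)$ and $f>-0.24$ on $[1/12,2/15]$.

We may assume $s_1\ge2/15$. By compactness, these strict inequalities persist on $[2/15,s_1]$ and $[1/12,2/15]$ when $(1+s^2)/4$ is increased by a small $\eta$. So do the conditions $c<\frac12$ and $c(4-3s)<1$.

If $s\ge2/15$, then (12) finishes the proof. If $s<2/15$, then (12) and monotonicity in $c$ give $\chi_c\ge0$ on $(0,3.6]$. So suppose that $j\ge1$ of the $k_i$ exceed $3.6$.

By (2), $(p,q)=(8,6)$, so $m=15$ and $k_i\le15/4$. Applying (12) with the parameter $\max(s,1/12)$ shows that each of these $j$ terms is at least $-0.24$.

For small $\eta$ we have $c/(1-c)<0.342$. Hence, for $0\le x<1$,
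$$\chi_c(1-x)\ge\tfrac12(1-0.342^2)x^2+\tfrac13x^3\ge0.44x^2+\tfrac13x^3.$$
At most $14$ of the $k_i$ are below $1$, and their deficits sum to at least $2.6j$. By convexity they contribute at least
$$j\Bigl(0.44\,\frac{2.6^2}{14}+\frac{2.6^3}{3\cdot14^2}\Bigr)>0.242\,j.$$
Thus $\sum\chi_c(k_i)\ge0$. ∎

**Proof of (1) for $R\ge R_0$.** Take $\eta$ from Lemma 8 with $s_1=\sqrt{z(R_0)}<1$. It depends only on $M$.

If $\|K\|\le1-2\eta$, then $\mathcal T\ge A/(1-2\eta)\ge1+2\eta$. Since $\alpha\le2$, we are done.

Otherwise put $s^2=(1-2\eta)z_0$. By Proposition 7, Lemma 8 applies to the eigenvalues of $K/\bar k$, with
$$1-c\le b_0-\eta/2\le(1-\eta/2)\,b_0.$$
For positive definite $P$, the arithmetic–geometric mean inequality gives $\operatorname{tr}(PN)\ge m(\det P\det N)^{1/m}$. Apply this to $P=\bar kK^{-1}-cI$, and then use Proposition 5:
$$\bar k\,\mathcal T\ge cA+(1-c)\Gamma\ge A-\Bigl(1-\frac\eta2\Bigr)b_0(A-\Gamma)\ge\bar k+\frac\eta2(A-\bar k).$$
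Since $\bar k\le1\le A$, estimate (5) yields
$$\mathcal T-1\ge\frac\eta2\,\frac{\mathcal D(H)}{\gamma_0}\gtrsim\alpha^2.$$
This completes the proof of (1). ∎

## 7. Optimality of the exponent

Fix $B=B_R(o)$. Choose a smooth function $f\ne0$ on $\mathbb S$ that is orthogonal to the finitely many functions $1$, $w_i$, $w_iw_j$ and $E_{ij}(R,w)$. For small $t$, the smooth domains
$$\Omega_t=\{v(r)<(1+tf(w))|B|\}$$
have volume $|B|$.

By Corollary 3, $\sigma_1(B)$ is an isolated eigenvalue whose eigenspace is spanned by the $F_i$. Pull the problem back to $B$ by a smooth family of diffeomorphisms. By standard perturbation theory, the first-order splitting of this eigenvalue is given, up to normalization, by the matrix
$$\frac d{dt}\Big|_{t=0}\Bigl(\int_{\Omega_t}E-\sigma_1(B)\int_{\partial\Omega_t}FF^{\mathsf T}\Bigr)=|B|\int f\,\bigl(E(R,w)-\sigma_1(B)G_0\,ww^{\mathsf T}\bigr)dw.$$
This vanishes by the choice of $f$. Hence $\sigma_i(\Omega_t)=\sigma_1(B)+O(t^2)$ for $1\le i\le m$.

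A ball realizing $\mathcal A(\Omega_t)$ differs from $B$ by a set of volume $O(t)$. Its centre is therefore $\exp_o\xi_t$ with $\xi_t=O(t)$. Its boundary is the graph $r=R+\langle\xi_t,w\rangle+O(t^2)$, whereas $\partial\Omega_t$ is the graph $r=R+ta_0f(w)+O(t^2)$. Since $f$ has positive $L^1$ distance from the linear functions, $\mathcal A(\Omega_t)\asymp|t|$.

Thus no exponent smaller than $2$ is possible, either in (1) or in the inequality for $\sigma_1$ alone. The Theorem is proved. ∎
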